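\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\uni}{\mathrm{uni}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Cstar}{\mathrm{C}^*\!}
\newcommand{\Cstarcatun}{\mathsf{C}_1^*\!\mathsf{cat}}
\newcommand{\sat}[1]{\widehat{#1}}
\newcommand{\too}{\longrightarrow}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The Morita model structure on $\Cstar$-categories]
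{A short construction of the Morita model structure on $\Cstar$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dell'Ambrogio and Tabuada that small
unital $\Cstar$-categories carry a cofibrantly generated, symmetric monoidal,
simplicial model structure whose weak equivalences are the Morita equivalences.
The factorization of a $*$-functor into a trivial cofibration and a fibration is
written down in one step, and saturation is a special case of it. The lifting
axiom and the monoidal axiom both follow by conjugating a $*$-functor with
unitaries. No pushout or tensor product is computed, and no existence theorem for
localizations is invoked.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\Cstar$-categories of Ghez, Lima and Roberts \cite{GLR} are the many-object
version of $\Cstar$-algebras. For many purposes, notably in $K$-theory
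\cite{BE}, a $\Cstar$-category $A$ is as good as its \emph{saturation} $\sat A$,
which is obtained by adjoining finite direct sums and ranges of projections. One
is thus led to invert the \emph{Morita equivalences}, that is, the $*$-functors
which become equivalences after saturation.

Dell'Ambrogio \cite{D} organized the unitary equivalences into a model structure
$\cM_\uni$ on the category $\Cstarcatun$ of small unital $\Cstar$-categories.
Starting from it, Dell'Ambrogio and Tabuada did the same for Morita equivalences.
The purpose of this article is to give a simpler proof of their main theorem
\cite[Thm.~1.1]{DT}. In the form below, it collects Theorem~\ref{thm:model},
Corollary~\ref{cor:fibrant} and Propositions \ref{prop:cofgen},
\ref{prop:monoidal}, \ref{prop:simplicial} and~\ref{prop:bousfield}.

\begin{thm}[Dell'Ambrogio--Tabuada]\label{thm:main}
There is a model structure $\cM_\Mor$ on $\Cstarcatun$ with the Morita
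equivalences as weak equivalences and the $*$-functors injective on objects as
cofibrations. It has the following properties:
\begin{enumerate}
\item[(i)] the inclusion $\iota_A\colon A\to\sat A$ is a functorial fibrant
replacement;
\item[(ii)] it is cofibrantly generated;
\item[(iii)] it is symmetric monoidal for the maximal tensor product;
\item[(iv)] it is simplicial;
\item[(v)] it is a left Bousfield localization of $\cM_\uni$.
\end{enumerate}
\end{thm}

We recover the same generating sets in (ii), and the same three localizing maps
in~(v), as in \cite{DT}. Like that article we take the unitary model as given;
what we need from it is listed in Theorem~\ref{thm:unitary}. No result of
\cite{DT} is used.

The original proof goes through the recognition theorem for cofibrantly generated
model categories. It requires five families of universal $\Cstar$-categories, a
density argument to compare them, explicit descriptions of pushouts, and an
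analysis of tensor products with the generating trivial cofibrations. A second
route is to apply Smith's localization theorem \cite{Barwick}, as is done for
linear categories in \cite{DT2} and as has become possible for (complex)
$\Cstar$-categories since Bunke proved their local presentability \cite{Bunke}.
Besides these two theorems, that route needs an identification of the local
objects and local equivalences and a separate argument for the tensor product,
and it does not describe the fibrations.

Our proof rests instead on one observation. A $*$-functor $F\colon A\to B$ factors
through the category of pairs
\[
(p,s),\qquad p\in\sat A,\qquad s \text{ a unitary from } \sat Fp
\text{ to an object of } B,
\]
and this is \emph{already} a trivial cofibration followed by a fibration
(Proposition~\ref{prop:factor}). There is nothing to iterate, so cell complexes
play no role in the construction. The axioms are then checked by matrix
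computations of a few lines each.

Several ingredients are borrowed. Projection matrices, their ranges and the
$*$-functors $R_n$ come from \cite[\S3]{DT}, and Lemma~\ref{lem:recognition} is a
variant of the recognition lemma in \cite[\S4]{DT}. The factorization is a
pseudo-pullback form of the one that Cassidy, H\'ebert and Kelly \cite{CHK} attach
to a simple reflection; see \cite{CLF} for a $2$-categorical theory. Pulling back
along a coaugmentation is also the method of Bousfield and Friedlander \cite{BF},
although their theorem does not apply here (Remark~\ref{rem:BF}). The direct
verification of the axioms is in the style of \cite{Rezk,D}. For ordinary
categories, the analogous model structure is obtained by localization in
\cite{CG} and by a direct argument in \cite{DHMS}.

\subsection*{Conventions}
The ground field $\F$ is $\mathbb R$ or $\mathbb C$. All $\Cstar$-categories are
small and unital, and $*$-functors preserve identities. Zero objects are allowed,
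and $\mathbf 0$ is the terminal $\Cstar$-category, consisting of a single zero
object. For model categories we follow \cite{Hovey,Hirschhorn}.

\section{Saturation and frames}

This section fixes the background and restates the definition of a Morita
equivalence in the form in which we will use it.

\subsection{The unitary model}
A \emph{unitary equivalence} is a fully faithful $*$-functor $A\to B$ such that
every object of $B$ is unitarily isomorphic to an object in its image. We write
$\Cstar(A,B)$ for the $\Cstar$-category of $*$-functors and bounded natural
transformations, and $\nu A$ for the nerve of the groupoid of unitaries of~$A$.

\begin{thm}[\cite{D}]\label{thm:unitary}
\leavevmode
\begin{enumerate}
\item[(U1)] The category $\Cstarcatun$ is complete and cocomplete, and pullbacks
are computed on objects and on arrows as for sets. A quiver with $*$-algebraic
relations generates a universal $\Cstar$-category, whose objects are given by the
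vertices, provided that the relations bound the norm of each generating arrow.
\item[(U2)] There is a cofibrantly generated model structure $\cM_\uni$ on
$\Cstarcatun$ with the unitary equivalences as weak equivalences and the
$*$-functors injective on objects as cofibrations. Its fibrations are the
$*$-functors $P$ such that every unitary $Px\to y$ lifts to a unitary with
domain~$x$. Its trivial fibrations are the fully faithful $*$-functors which are
surjective on objects.
\item[(U3)] $\cM_\uni$ is a symmetric monoidal model category for the maximal
tensor product, with unit $\F$ and internal Hom $\Cstar(-,-)$.
\item[(U4)] $\nu\colon\cM_\uni\to\sSet$ is a right Quillen functor, and $\cM_\uni$
is a simplicial model category with $\Map(A,B)=\nu\,\Cstar(A,B)$.
\end{enumerate}
\end{thm}

Throughout, \emph{cofibration} means a $*$-functor which is injective on objects.

\subsection{Saturation}
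A \emph{matrix} in $A$ from a list of objects $(x_1,\dots,x_n)$ to a list
$(y_1,\dots,y_m)$, where $n,m\geq0$, is a family $a=[a_{ij}]$ with
$a_{ij}\in A(x_j,y_i)$. The two lists are part of the data. Matrices are
multiplied as usual, $a^*:=[a_{ji}^*]$, and $*$-functors act on them entry by
entry. A \emph{projection matrix} on $(x_1,\dots,x_n)$ is a matrix $p$ from this
list to itself with $p=p^*=p^2$.

\begin{defi}
The \emph{saturation} $\sat A$ has the projection matrices of $A$ as objects. Its
arrows $p\to q$ are the matrices $a$ with $a=qap$, so that the identity of $p$
is~$p$. A $*$-functor $F\colon A\to B$ induces $\sat F\colon\sat A\to\sat B$, and
$F$ is a \emph{Morita equivalence} if $\sat F$ is a unitary equivalence.
\end{defi}

This is the $\Cstar$-category denoted by $A^\natural_\oplus$ in \cite{DT}. Its
norm is the operator norm in any faithful representation of $A$ on Hilbert spaces
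\cite{GLR}. We regard $A$ as a full subcategory of $\sat A$ through the natural
$*$-functor $\iota_A\colon x\mapsto[1_x]$.

\subsection{Frames}

\begin{defi}
A \emph{frame} of an object $y$ is a row $s=[s_1\;\cdots\;s_n]$ of arrows
$s_i\colon x_i\to y$, where $n\geq 0$, such that
\[
ss^*=s_1s_1^*+\dots+s_ns_n^*=1_y\,.
\]
We call $y$ the \emph{target} of~$s$, and we say that $s$ is a frame \emph{over} a
set of objects if that set contains all the~$x_i$. The matrix $p=s^*s$ is a
projection matrix on $(x_1,\dots,x_n)$, and we call $s$ a \emph{range} of~$p$.
\end{defi}

The word ``frame'' is taken from the theory of Hilbert modules \cite{FL}. Note
that the entries of frames and of projection matrices have norm at most one.

\begin{example}\label{ex:ranges}
A range of the empty matrix is a zero object. A range of the identity matrix on
$(x_1,\dots,x_n)$ is an orthogonal direct sum of the $x_i$; for $n=1$ it is a
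unitary with domain~$x_1$.
\end{example}

\begin{remark}[Conjugation]\label{rem:conj}
A range $s$ of $p$ satisfies $s=ss^*s=sp$. Hence a range of $p$ in $C$ with target
$y$ is the same thing as a unitary $p\to y$ in~$\sat C$. Suppose now that
$M\colon B\to\sat C$ is a $*$-functor and that, for each object $y$ of~$B$, we are
given a range $t_y$ of $My$ in~$C$, with target~$Ly$. Then
\[
L(b):=t_{y'}\,M(b)\,t_y^*\qquad(b\colon y\to y')
\]
defines a $*$-functor $L\colon B\to C$, because $L$ is the conjugate of $M$ by a
family of unitaries and $C$ is full in~$\sat C$.
\end{remark}

\begin{lemma}\label{lem:recognition}
A $*$-functor $F\colon A\to B$ is a Morita equivalence if and only if it is fully
faithful and every object of $B$ has a frame over the image of~$F$.
\end{lemma}

\begin{proof}
Let $F$ be a Morita equivalence. It is fully faithful, being a restriction
of~$\sat F$. Every object $y$ of $B$ receives a unitary $Fp\to y$ in~$\sat B$, and
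this is a frame over the image of~$F$.

Conversely, assume the two conditions. Then $F$ is bijective on matrices between
given lists of objects of~$A$, so $\sat F$ is fully faithful. Let $q$ be a
projection matrix on $(y_1,\dots,y_m)$ in~$B$. Choose a frame $s_k$ of each $y_k$
over the image of~$F$, and form the block matrices $\sigma:=\diag(s_1,\dots,s_m)$
and $u:=q\sigma$. Since $\sigma\sigma^*=1$, we have $uu^*=q$. Thus $u^*u$ is a
projection matrix on objects in the image of~$F$, and by full faithfulness it
equals $Fp$ for a projection matrix $p$ in~$A$. Then $u\colon Fp\to q$ is a
unitary in~$\sat B$.
\end{proof}

\section{Morita fibrations}

We now introduce the fibrations and the $*$-functors that detect them.

\begin{defi}
A $*$-functor $P\colon C\to D$ is a \emph{Morita fibration} if, for every
projection matrix $p$ in $C$ and every range $s$ of $Pp$ in~$D$, there is a range
$t$ of $p$ in $C$ with $Pt=s$. (In particular $P$ maps the target of $t$ to that
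of~$s$.) We call $C$ \emph{saturated} if all its projection matrices have ranges,
that is, if $C\to\mathbf0$ is a Morita fibration.
\end{defi}

\begin{remark}\label{rem:Rn}
By (U1), for each $n\geq 0$ there is a $\Cstar$-category $\mathsf P(n)$
universally generated by an $n\times n$ projection matrix~$p$, and a
$\Cstar$-category $\mathsf R(n)$ universally generated by a frame $s$ of
length~$n$. Let
\[
R_n\colon \mathsf P(n)\too\mathsf R(n),\qquad p\longmapsto s^*s\,;
\]
thus $R_0$ is $\emptyset\to\mathbf 0$. The definition says precisely that the
Morita fibrations are the $*$-functors with the right lifting property with
respect to all the~$R_n$. We need to know nothing about the internal structure of
$\mathsf P(n)$ and~$\mathsf R(n)$.
\end{remark}

\begin{lemma}\label{lem:trivfib}
A $*$-functor $P\colon C\to D$ is both a Morita fibration and a Morita equivalence
if and only if it is fully faithful and surjective on objects.
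\end{lemma}

\begin{proof}
Suppose that $P$ is a Morita fibration and a Morita equivalence. By
Lemma~\ref{lem:recognition}, $P$ is fully faithful and any object $y$ of $D$ has a
frame $s$ over the image of~$P$. Then $s^*s=Pp$ for a projection matrix $p$
in~$C$. Hence $s$ lifts to~$C$, and so does its target~$y$.

Conversely, let $P$ be fully faithful and surjective on objects. It is a Morita
equivalence by Lemma~\ref{lem:recognition}, since $[1_y]$ is a frame of~$y$. Given
a range $s$ of~$Pp$, lift its target by surjectivity and its entries by fullness.
The resulting row is a range of $p$ by faithfulness.
\end{proof}

\section{The Morita model structure}

The goal of this section is the following result, together with parts (i) and (ii)
of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:model}
The Morita equivalences, the cofibrations and the Morita fibrations form a model
structure $\cM_\Mor$ on $\Cstarcatun$, with functorial factorizations.
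\end{thm}

\subsection{Factorization}

\begin{prop}\label{prop:factor}
Every $*$-functor $F\colon A\to B$ has a functorial factorization
\[
A\stackrel{J}{\too}E_F\stackrel{Q}{\too}B
\]
in which $J$ is a cofibration and a Morita equivalence, and $Q$ is a Morita
fibration.
\end{prop}

\begin{proof}
The objects of $E_F$ are the pairs $(p,s)$, where $p$ is a projection matrix in
$A$ and $s$ is a range of $Fp$ in~$B$. The arrows and all the
$\Cstar$-categorical structure are those of~$\sat A$:
\[
E_F\big((p,s),(p',s')\big):=\sat A(p,p')\,.
\]
Let $Q$ send $(p,s)$ to the target of~$s$, and an arrow $a\colon(p,s)\to(p',s')$ to
$s'F(a)s^*$. This is a $*$-functor by Remark~\ref{rem:conj}. Let
$Jx:=([1_x],[1_{Fx}])$ and $Ja:=[a]$. Then $QJ=F$, and the construction is
functorial in~$F$.

The $*$-functor $J$ is fully faithful and injective on objects. Since $pp^*=p$,
the columns of $p$ form a frame of $(p,s)$ over the image of~$J$. So $J$ is a
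Morita equivalence by Lemma~\ref{lem:recognition}.

To see that $Q$ is a Morita fibration, let $q$ be a projection matrix in $E_F$ on
objects $e_k=(p_k,s_k)$, $1\leq k\leq m$, and let $r$ be a range of~$Qq$. The
entries of $q$ are themselves matrices in~$A$. Forgetting the subdivision into
blocks, we get a projection matrix $\bar q$ in~$A$. Put
\[
d:=\diag(p_1,\dots,p_m),\qquad \sigma:=\diag(s_1,\dots,s_m)\,,
\]
so that $d\bar q=\bar q=\bar qd$, $\sigma\sigma^*=1$, $\sigma^*\sigma=Fd$ and
$r^*r=Qq=\sigma F(\bar q)\sigma^*$. Then
\[
(r\sigma)(r\sigma)^*=rr^*=1,\qquad
(r\sigma)^*(r\sigma)=\sigma^*\sigma\,F(\bar q)\,\sigma^*\sigma=F\bar q\,.
\]
Hence $e:=(\bar q,r\sigma)$ is an object of~$E_F$. The $k$-th block column $t_k$ of
$\bar q$ satisfies $\bar q\,t_kp_k=t_k$, so it is an arrow $e_k\to e$. The row
$t=[t_1\;\cdots\;t_m]$ has underlying matrix~$\bar q$, whence $tt^*=1_e$ and
$t^*t=q$. Thus $t$ is a range of~$q$, and
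\[
Qt=(r\sigma)\,F(\bar q)\,\sigma^*=rr^*r=r\,.\qedhere
\]
\end{proof}

\subsection{Lifting}

\begin{prop}\label{prop:lift}
Let $I$ be a cofibration and a Morita equivalence, and let $P$ be a Morita
fibration. Then every commutative square as below admits a lift~$L$.
\[
\xymatrix{
A\ar[r]^{G}\ar[d]_{I} & C\ar[d]^{P}\\
B\ar[r]_{H}\ar@{..>}[ur]^{L} & D
}
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:recognition} we may regard $A$ as a full subcategory of~$B$, and
choose for each object $y$ of $B$ a frame $s_y$ over~$A$. For $y$ in $A$ we take
$s_y=[1_y]$. If $b\colon y\to y'$ is an arrow of~$B$, then $s_{y'}^*b\,s_y$ is a
matrix in~$A$. Since $s_ys_y^*=1_y$, the formulas
\[
My:=G(s_y^*s_y),\qquad M(b):=G(s_{y'}^*b\,s_y)
\]
define a $*$-functor $M\colon B\to\sat C$. The frame $Hs_y$ is a range of
$H(s_y^*s_y)=P(My)$, so it lifts to a range $t_y$ of~$My$. For $y$ in $A$ we take
$t_y=[1_{Gy}]$. The $*$-functor $L\colon B\to C$ of Remark~\ref{rem:conj} then
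restricts to $G$ on~$A$. Moreover $PLy=Hy$, and
\[
PL(b)=H(s_{y'})\,H(s_{y'}^*b\,s_y)\,H(s_y)^*=H(b)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}
Limits and colimits exist by (U1). Morita equivalences satisfy $2$-out-of-$3$ and
are closed under retracts, because unitary equivalences have these properties and
saturation is a functor. Cofibrations are closed under retracts by (U2), and
Morita fibrations by Remark~\ref{rem:Rn}. By Lemma~\ref{lem:trivfib}, the
cofibrations and the trivial fibrations are those of $\cM_\uni$, so (U2) supplies
one factorization axiom and one lifting axiom. The other two are Propositions
\ref{prop:factor} and~\ref{prop:lift}.\qed

\subsection{Fibrant objects and generators}

\begin{cor}\label{cor:fibrant}
The fibrant objects of $\cM_\Mor$ are the saturated $\Cstar$-categories, and
$\iota_A\colon A\to\sat A$ is a functorial fibrant replacement.
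\end{cor}

\begin{proof}
The first claim holds by definition. Every projection matrix in $\mathbf 0$ has
exactly one range. So for $F\colon A\to\mathbf 0$, the factorization of
Proposition~\ref{prop:factor} has $E_F=\sat A$ and $J=\iota_A$.
\end{proof}

\begin{prop}\label{prop:cofgen}
The model category $\cM_\Mor$ is cofibrantly generated. Its generating
cofibrations are those of $\cM_\uni$, and its generating trivial cofibrations are
the $R_n$, $n\geq0$.
\end{prop}

\begin{proof}
By (U2), Lemma~\ref{lem:trivfib} and Remark~\ref{rem:Rn}, it remains to check that
each $\mathsf P(n)$ is small relative to the cell complexes built from the~$R_m$.
These have the left lifting property with respect to all Morita fibrations. So
they are trivial cofibrations, and therefore inclusions of full subcategories. The
colimit of a chain of such inclusions is its union. Since $\mathsf P(n)$ has
finitely many objects, a $*$-functor from $\mathsf P(n)$ to the union factors,
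uniquely, through every sufficiently late member of the chain.
\end{proof}

\begin{remark}\label{rem:BF}
Let $F\colon\F\to\sat\F$ select the $2\times2$ identity matrix, and consider the
fibration $Q\colon E_F\to\sat\F$ between saturated $\Cstar$-categories. All
objects in its image have even rank. Hence the pullback of $\iota_\F$ along $Q$ is
$\emptyset\to E_F$, which is not a Morita equivalence because $E_F$ has a nonzero
object. Thus $\cM_\Mor$ is not right proper, and the pullback hypothesis of the
Bousfield--Friedlander theorem fails, even in the weak form of
\cite[Thm.~1.1]{Stanculescu}.
\end{remark}

\section{Symmetric monoidal structure}

To treat the tensor product we pass to the internal Hom, where ranges can be
lifted one object at a time. For $I\colon A\to B$ and $P\colon C\to D$, let
\[
\langle I,P\rangle\colon\Cstar(B,C)\too
\Cstar(A,C)\times_{\Cstar(A,D)}\Cstar(B,D)
\]
be the $*$-functor given by composition with $I$ and with~$P$.

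\begin{lemma}\label{lem:hom}
If $I$ is a cofibration and $P$ is a Morita fibration, then $\langle I,P\rangle$
is a Morita fibration.
\end{lemma}

\begin{proof}
Let $p$ be a projection matrix on $(G_1,\dots,G_n)$ in $\Cstar(B,C)$. For an arrow
$b\colon y\to y'$ of $B$, put $G(b):=\diag(G_1b,\dots,G_nb)$. Naturality gives
$p_{y'}G(b)=G(b)p_y$, so $My:=p_y$ and $M(b):=G(b)p_y$ define a $*$-functor
$M\colon B\to\sat C$.

A range of the image of $p$ consists of a range $r$ of $pI$, with target
$K\colon A\to C$, and a range $s$ of $Pp$, with target $H\colon B\to D$, such that
$PK=HI$ and $Pr=sI$. For each object $y$ of~$B$, lift $s_y$ to a range $t_y$
of~$p_y$. As $I$ is injective on objects, we may take $t_{Ix}=r_x$ for all $x$
in~$A$. Remark~\ref{rem:conj} yields a $*$-functor $L\colon B\to C$ with
$L(b)=t_{y'}G(b)t_y^*$, and
\[
L(b)\,t_y=t_{y'}G(b)\,p_y=t_{y'}p_{y'}G(b)=t_{y'}G(b)\,.
\]
So the entries of the $t_y$ form natural transformations $G_i\to L$, of norm at
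most one, and $t$ is a range of $p$ with target~$L$. By naturality of~$s$,
\[
PL(b)=s_{y'}\,PG(b)\,s_y^*=H(b)\,s_ys_y^*=H(b)\,,
\]
and in the same way $LI=K$ by naturality of~$r$. Thus $t$ lifts $(r,s)$.
\end{proof}

\begin{prop}\label{prop:monoidal}
With the maximal tensor product, $\cM_\Mor$ is a symmetric monoidal model
category.
\end{prop}

\begin{proof}
The unit is cofibrant, and by (U3) the pushout-product $I'\square I$ of two
cofibrations is a cofibration. Suppose that one of them, by symmetry~$I'$, is a
Morita equivalence, and let $P$ be a Morita fibration. By Lemma~\ref{lem:hom} and
Proposition~\ref{prop:lift}, $I'$ has the left lifting property with respect to
$\langle I,P\rangle$. By adjunction, $I'\square I$ has it with respect to~$P$.
Hence $I'\square I$ is a trivial cofibration.
\end{proof}

\section{Simplicial structure}

We keep the simplicial enrichment, tensors and cotensors of (U4), so that only
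their compatibility with the new model structure is at issue.

\begin{prop}\label{prop:simplicial}
With $\Map(A,B)=\nu\,\Cstar(A,B)$, the model category $\cM_\Mor$ is simplicial.
\end{prop}

\begin{proof}
Every Morita fibration is a fibration of $\cM_\uni$ by Example~\ref{ex:ranges},
and the two model structures have the same trivial fibrations. So $\nu$ is a right
Quillen functor on $\cM_\Mor$ as well. Let $I\colon A\to B$ be a cofibration and
$P\colon C\to D$ a Morita fibration. By Proposition~\ref{prop:monoidal} in its
adjoint form \cite[Lemma~4.2.2]{Hovey}, $\langle I,P\rangle$ is a Morita
fibration, which is trivial if $I$ or $P$ is. Applying~$\nu$, we find that
\[
\Map(B,C)\too\Map(A,C)\times_{\Map(A,D)}\Map(B,D)
\]
is a Kan fibration, which is trivial if $I$ or $P$ is.
\end{proof}

\section{Bousfield localization}

The model structures $\cM_\uni$ and $\cM_\Mor$ have the same cofibrations, and
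unitary equivalences are Morita equivalences by Lemma~\ref{lem:recognition}. So
the second is a left Bousfield localization of the first. We end by identifying a
localizing set. Let $\mathsf S(2)$ be universally generated by a range of the
identity matrix on two objects, as in (U1), and let
$S_2\colon\F\sqcup\F\to\mathsf S(2)$ select these two objects.

\begin{prop}\label{prop:bousfield}
The model structure $\cM_\Mor$ is the left Bousfield localization of $\cM_\uni$ at
the set $S=\{R_0,R_1,S_2\}$, in the sense of \cite[Def.~3.3.1]{Hirschhorn}.
\end{prop}

\begin{proof}
All objects of $\cM_\uni$ are fibrant and cofibrant, so $\Map$ computes its
homotopy function complexes. Thus $D$ is $S$-local if and only if $\Map(j,D)$ is a
weak equivalence for all $j\in S$. We claim that this happens exactly when $D$ is
saturated.

Each $j\in S$ has the left lifting property with respect to Morita fibrations, by
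their definition, so it is a trivial cofibration of $\cM_\Mor$. By
Proposition~\ref{prop:simplicial}, saturated $\Cstar$-categories are therefore
$S$-local.

Conversely, let $D$ be $S$-local. For $j\in S$, the weak equivalence $\Map(j,D)$
is a Kan fibration by (U4), hence surjective on vertices. This means that $D$ has
a zero object, ranges of $1\times1$ projection matrices, and binary orthogonal
direct sums. By induction it has all finite orthogonal direct sums. Given a
projection matrix~$p$, choose a range $s$ of the identity matrix on the same list,
and then a range $t$ of the projection $sps^*$. The row $ts$ is a range of~$p$, so
$D$ is saturated. This proves the claim.

In a simplicial model category, a map $F$ between cofibrant objects is a weak
equivalence if and only if $\Map(F,D)$ is a weak equivalence for every fibrant~$D$
\cite[\S9.7]{Hirschhorn}. Applied to $\cM_\Mor$ and combined with the claim, this
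says that the Morita equivalences are the $S$-local equivalences.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{DHMS}

\bibitem[Ba]{Barwick}
C.~Barwick, \emph{On left and right model categories and left and right Bousfield
localizations}, Homology Homotopy Appl. \textbf{12} (2010), no.~2, 245--320.

\bibitem[BF]{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces,
spectra, and bisimplicial sets}, Lecture Notes in Math. \textbf{658}, Springer,
1978, 80--130.

\bibitem[Bu]{Bunke}
U.~Bunke, \emph{Homotopy theory with $*$-categories}, Theory Appl. Categ.
\textbf{34} (2019); arXiv:1612.03782.

\bibitem[BE]{BE}
U.~Bunke and A.~Engel, \emph{Additive $\Cstar$-categories and $K$-theory},
arXiv:2010.14830.

\bibitem[CHK]{CHK}
C.~Cassidy, M.~H\'ebert and G.~M. Kelly, \emph{Reflective subcategories,
localizations and factorization systems}, J. Austral. Math. Soc. Ser.~A
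\textbf{38} (1985), 287--329.

\bibitem[CG]{CG}
G.~Caviglia and J.~J. Guti\'errez, \emph{Morita homotopy theory for
$(\infty,1)$-categories and $\infty$-operads}, arXiv:1707.06715.

\bibitem[CL]{CLF}
M.~M. Clementino and I.~L\'opez Franco, \emph{Lax orthogonal factorisation
systems}, Adv. Math. \textbf{302} (2016); arXiv:1503.06469.

\bibitem[DHMS]{DHMS}
I.~Dailey, C.~Huggins, S.~Mujevic and C.~Shupe, \emph{Homotopical models for
metric spaces and completeness}, arXiv:2212.00147.

\bibitem[D]{D}
I.~Dell'Ambrogio, \emph{The unitary symmetric monoidal model category of small
$\Cstar$-categories}, Homology Homotopy Appl. \textbf{14} (2012), no.~2;
arXiv:1004.1488.

\bibitem[DT1]{DT}
I.~Dell'Ambrogio and G.~Tabuada, \emph{Morita homotopy theory of
$\Cstar$-categories}, J. Algebra \textbf{398} (2014); arXiv:1112.5563.

\bibitem[DT2]{DT2}
I.~Dell'Ambrogio and G.~Tabuada, \emph{A Quillen model for classical Morita theory
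and a tensor categorification of the Brauer group}, J. Pure Appl. Algebra
\textbf{218} (2014); arXiv:1211.2309.

\bibitem[FL]{FL}
M.~Frank and D.~R. Larson, \emph{Frames in Hilbert $\Cstar$-modules and
$\Cstar$-algebras}, J. Operator Theory \textbf{48} (2002), 273--314.

\bibitem[GLR]{GLR}
P.~Ghez, R.~Lima and J.~E. Roberts, \emph{$W^*$-categories}, Pacific J. Math.
\textbf{120} (1985), 79--109.

\bibitem[Hi]{Hirschhorn}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys
Monogr. \textbf{99}, Amer. Math. Soc., 2003.

\bibitem[Ho]{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63}, Amer. Math.
Soc., 1999.

\bibitem[R]{Rezk}
C.~Rezk, \emph{A model category for categories}, unpublished note, 1996.

\bibitem[S]{Stanculescu}
A.~E. Stanculescu, \emph{Note on a theorem of Bousfield and Friedlander}, Topology
Appl. \textbf{155} (2008); arXiv:0806.4547.

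\end{thebibliography}

\end{document}
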